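\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\ov}{\overline}
\newcommand{\hs}[1]{\lVert #1\rVert_2}
\newcommand{\op}[1]{\lVert #1\rVert}
\DeclareMathOperator{\bbE}{\mathbb{E}}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\NCR}{NCR}
\DeclareMathOperator{\Hom}{Hom}
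\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{The commutative rank of Kronecker powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The commutative rank of a matrix space is the largest rank of its elements. It is at least half of the non-commutative rank (Fortin--Reutenauer, 2004), and the factor of two is optimal (Derksen--Makam, 2018). For the Kronecker powers of a fixed space, the common exponential growth rate of the two ranks is now known over every field. That rate says nothing about the factor of two.

In this paper we remove the factor in characteristic zero. For every matrix space, the ratio of the two ranks of its $N$-th Kronecker power tends to one exponentially fast. This determines the commutative rank of Kronecker powers to leading order, by an explicit formula. In terms of entanglement, if a state on $\bbC^d\otimes\bbC^d\otimes\bbC^k$ yields maximally entangled pairs of dimension $d$ at rate one under stochastic local operations, then $N$ copies yield $N$ pairs with fidelity tending to one.

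An exponentially small error cannot be avoided: we give a stable space of $9\times 9$ matrices none of whose Kronecker powers contains an invertible matrix. Our main tool is a dimension-free lower bound on the commutative rank in terms of two spectra attached to an operator scaling of the space.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $V$ and $W$ be vector spaces of finite dimensions $n$ and $m$ over an infinite field $\bbF$. This paper is about \emph{matrix spaces}, that is, linear subspaces $\calB\subseteq\Hom(V,W)$. The \emph{Kronecker product} $\calB\otimes\calB'$ is the span of the maps $B\otimes B'$ with $B\in\calB$ and $B'\in\calB'$. If we view a matrix space as a $3$-mode tensor with one distinguished mode, this is the usual product of tensors. We ask how large the rank of a matrix in $\calB^{\otimes N}$ can be.

\paragraph{Two notions of rank.}
Write $\calB V'$ for the span of the images of a subspace $V'\subseteq V$ under all maps in $\calB$.
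\begin{itemize}
    \item The \emph{commutative rank} is $\CR(\calB)=\max_{B\in\calB}\rank B$. Computing it is Edmonds' problem \cite{Edm67}. A deterministic polynomial-time algorithm would imply circuit lower bounds \cite{KI04}.
    \item The \emph{non-commutative rank} is $\NCR(\calB)=\min_{V'\subseteq V}\,(n-\dim V'+\dim\calB V')$. It is the best upper bound on $\CR(\calB)$ that a Hall-type obstruction can give, and it is computable in deterministic polynomial time \cite{GGOW20,IQS18}.
\end{itemize}
Fortin and Reutenauer \cite{FR04} proved that
\begin{equation}\label{eq:FR}
    \tfrac12\NCR(\calB)\leq\CR(\calB)\leq\NCR(\calB).
\end{equation}
The skew-symmetric $3\times3$ matrices have ranks $2$ and $3$, respectively. Derksen and Makam \cite{DM18} showed that the constant $\frac12$ cannot be improved.

\paragraph{Kronecker powers.}
Taking products can close the gap. For example, if $L_1,L_2,L_3$ is the standard basis of the complex skew-symmetric $3\times3$ matrices, then $\sum_iL_i\otimes L_i$ is invertible.

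Such examples have a physical meaning. The slices of a tripartite pure state along the third party span a matrix space $\calB$. Chitambar, Duan and Shi \cite{CDS10} showed that $N$ copies of the state can be converted by stochastic local operations and classical communication (SLOCC) into a pure state of the first two parties if and only if the target has Schmidt rank at most $\CR(\calB^{\otimes N})$.

Li, Qiao, Wang and Duan \cite{LQWD18} studied this quantity systematically. They characterized the spaces whose commutative rank is strictly supermultiplicative under squaring. They also proved that a space of $d\times d$ matrices satisfies $\CR(\calB^{\otimes N})^{1/N}\to d$ exactly when $\NCR(\calB)=d$. Christandl, Lysikov and Zuiddam \cite{CLZ23} found the growth rate of every complex matrix space in terms of quantum functionals. Alman, Li and Pratt \cite{ALP26} then proved, over every field, that
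\begin{equation}\label{eq:rate}
    \lim_{N\to\infty}\CR(\calB^{\otimes N})^{1/N}=\Lambda:=\min_{\rho\in[0,1]}\sum_{u=1}^r n_u^\rho m_u^{1-\rho},
\end{equation}
where $(n_u,m_u)$ are the dimensions of the Harder--Narasimhan factors of $\calB$, after zero rows and columns have been removed. For the related problem in which the success probability is also tracked, Vrana \cite{Vra25} determined the error exponents.

\paragraph{Limitations of previous work.}
Formula \eqref{eq:rate} does not see constant factors. For the ratio of the two ranks of $\calB^{\otimes N}$, the only general bound we know of is \eqref{eq:FR} itself. Two questions are therefore left undecided by the results above.
\begin{enumerate}
    \item Does $\CR(\calB^{\otimes N})/\NCR(\calB^{\otimes N})$ tend to one?
    \item Do the two ranks agree for some $N$, at least when $\calB$ is stable? (A square space is \emph{stable} if it strictly expands every nonzero proper subspace.)
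\end{enumerate}
It is known that the Kronecker product with a large full matrix algebra closes the gap completely \cite{DM17}. This does not answer either question, because $\calB^{\otimes N}$ can be very far from a full matrix algebra. Its dimension may be exponentially smaller than even the side length of its matrices.

\subsection{Our results}

We answer both questions in characteristic zero: the answer is yes to the first and no to the second. Our proof of the positive answer uses Hermitian geometry, and the first question remains open in positive characteristic.

\paragraph{The ratio tends to one.}

\begin{theorem}[see Theorem~\ref{thm:main} and Corollary~\ref{cor:char0}]\label{thm:intro-main}
    Let $\calB$ be a matrix space over a field of characteristic zero. There are constants $C$ and $\eta<1$ such that, for all $N\geq1$,
    \[ \CR(\calB^{\otimes N})\geq(1-C\eta^N)\NCR(\calB^{\otimes N}). \]
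\end{theorem}

Over $\bbC$, the proof gives the explicit formula
\[ \CR(\calB^{\otimes N})=(1+O(\eta^N))\sum_{w\in[r]^N}\min\Bigl(\prod_{j=1}^N n_{w_j},\ \prod_{j=1}^N m_{w_j}\Bigr). \]
This refines \eqref{eq:rate} to an asymptotic equivalence; see also Corollary~\ref{cor:constant}. For entanglement it has the following consequence, where \eqref{eq:FR} guarantees only fidelity $\frac12$.

\begin{corollary}[informal, see Corollary~\ref{cor:fidelity}]
    For a pure state on $\bbC^d\otimes\bbC^d\otimes\bbC^k$, the best SLOCC fidelity of converting $N$ copies into $N$ maximally entangled pairs of dimension $d$ tends exponentially fast either to $1$ or to $0$. The first case occurs exactly when the associated matrix space has non-commutative rank $d$.
\end{corollary}

\paragraph{The ratio need not reach one.}
Our second result shows that the error in Theorem~\ref{thm:intro-main} cannot in general decay faster than exponentially.

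\begin{theorem}[see Theorem~\ref{thm:example}]
    There is a stable space $\calB$ of complex $9\times9$ matrices such that, for all $N\geq1$,
    \[ \NCR(\calB^{\otimes N})=9^N \qquad\text{and}\qquad \CR(\calB^{\otimes N})\leq9^N-2^{N-1}. \]
\end{theorem}

The constants in Theorem~\ref{thm:intro-main} must also depend on $\calB$. For each odd $N$, the constant $\frac12$ in \eqref{eq:FR} is still optimal among $N$-th powers (Proposition~\ref{prop:nonuniform}).

\paragraph{A bound for a single space.}
Theorem~\ref{thm:intro-main} rests on an inequality that does not involve products. Suppose that $\calB$ is spanned by $B_1,\dots,B_k$ and that $\sum_iB_i^*B_i$ and $\sum_iB_iB_i^*$ are nonzero scalar matrices. Let $1=s_1\geq s_2\geq\cdots$ be the normalized singular values of the map $Y\mapsto\sum_iB_iYB_i^*$. Let $\beta_1\geq\beta_2\geq\cdots$ be the eigenvalues of the Gram matrix of the $B_i$, normalized to sum to one.

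\begin{theorem}[see Theorem~\ref{thm:oneshot}]\label{thm:intro-oneshot}
    With $\gamma=\sum_js_j^2\beta_j$, we have $\CR(\calB)\geq(1-4\gamma^{1/14})\min(n,m)$.
\end{theorem}

We call $\gamma$ the \emph{overlap}. We have not tried to optimize the exponent. What matters is that the bound is free of the dimensions.

\subsection{Technical overview}

\paragraph{A Gaussian element.}
To prove Theorem~\ref{thm:intro-oneshot}, we bound the kernel of $X=\sum_ig_iB_i$, where the $g_i$ are independent Gaussians. The matrices $P=t(t+X^*X)^{-1}$ and $Q=t(t+XX^*)^{-1}$ are smooth substitutes for the projections onto the kernel and the cokernel. Integration by parts relates $P$ and $Q$ through the map $\Phi(Y)=\sum_iB_iYB_i^*$. If $\Phi(P)$ and $\Phi^*(Q)$ were deterministic, these relations would become the \emph{matrix Dyson equation}, and a sum of squares would show that the kernel is small.

Combining integration by parts with the Poincar\'e inequality in this way is a standard method in random matrix theory \cite{HT05,PS11}. The Dyson equation has been used to compute non-commutative rank by Hoffmann, Mai and Speicher \cite{HMS23}. The principle that a sufficiently non-commutative Gaussian matrix behaves like its free model is due to Tropp \cite{Tro18} and Bandeira, Boedihardjo and van Handel \cite{BBvH23}. The bounds of \cite{BBvH23} involve the norm of the covariance of the entries, which is $n\beta_1$ in our normalization. For powers of a square space this quantity does not tend to zero when $\dim\calB\leq n$.

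We therefore use the covariance and the contraction of $\Phi$ together. The fluctuations of $P$ are spread over about as many directions as the Gram matrix has large eigenvalues. The map $\Phi$ suppresses all directions except those of its large singular values. The overlap measures what is left.

\paragraph{Tensorization.}
Suppose that $\calB$ is stable and larger than $1\times1$. Then $s_2<1$ and $\beta_1<1$. In the $N$-th power, the singular values that are not exponentially small number $2^{o(N)}$, whereas every eigenvalue of the Gram matrix is exponentially small. Hence the overlap decays exponentially.

For a general space, we cut $\calB^{\otimes N}$ into blocks along a Harder--Narasimhan filtration, as in \cite[\S5]{ALP26}, and refine it so that each block is a product of stable factors. We apply Theorem~\ref{thm:intro-oneshot} to each block and add up the errors.

\paragraph{The obstruction.}
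If $\pi$ is an antisymmetric bilinear map, then $a$ lies in the kernel of $\pi(a,\cdot)$. Antisymmetry is lost in even powers, which explains the $3\times3$ example. It is preserved, however, under products with symmetric maps. Our $9\times9$ space contains one map of each kind, so an antisymmetric product occurs in every power.

\section{Preliminaries}

We work over $\bbC$ unless another field is specified, and write $[r]=\{1,\dots,r\}$. The operator norm is $\op{\cdot}$ and the Hilbert--Schmidt norm is $\hs{\cdot}$. Spaces of matrices carry the Hilbert--Schmidt inner product. Logarithms are natural.

\subsection{Tuples and stability}

It is convenient to work with a tuple $B=(B_1,\dots,B_k)$ of maps $V\to W$, which is a representation of the Kronecker quiver. The $B_i$ need not be independent. We call $(n,m)=(\dim V,\dim W)$ the \emph{dimensions} of $B$, and define the ranks of $B$ to be those of its span. The product $B\otimes B'$ is the tuple of all $B_i\otimes B'_j$.

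The tuple is \emph{concise} if $n,m\geq1$, the $B_i$ have no common kernel, and their images span $W$. Every nonzero tuple is a concise tuple padded with zero rows and columns. Such padding changes neither rank of any Kronecker power.

A \emph{subrepresentation} is a pair of subspaces $(V',W')$ with $B_iV'\subseteq W'$ for all $i$. The \emph{slope} of a nonzero subrepresentation is $\dim V'/\dim W'\in[0,\infty]$. A concise tuple is \emph{stable} if every nonzero proper subrepresentation has slope less than $n/m$. The next two lemmas are standard; see \cite{Kin94,HdlP02}.

\begin{lemma}\label{lem:filtration}
    For a concise tuple $B$ there are decompositions $V=V_1\oplus\cdots\oplus V_r$ and $W=W_1\oplus\cdots\oplus W_r$ such that:
    \begin{enumerate}
        \item $B_iV_u\subseteq W_1\oplus\cdots\oplus W_u$ for all $i$ and $u$;
        \item the tuple $S_u$ of diagonal blocks $V_u\to W_u$ is stable;
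        \item the dimensions $(n_u,m_u)$ of $S_u$ satisfy $n_1/m_1\geq\cdots\geq n_r/m_r$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Among the nonzero subrepresentations of largest slope, choose one of least total dimension, and call it $(V_1,W_1)$. Its slope is positive, and is finite because there is no common kernel. It is stable by minimality. A subrepresentation of the quotient with larger slope would pull back to one of $B$ with larger slope, so there is none. In particular, the quotient is zero or concise, and we conclude by induction.
\end{proof}

Merging the blocks of equal slope gives the Harder--Narasimhan filtration.

\begin{lemma}\label{lem:schur}
    Let $B$ be stable.
    \begin{enumerate}
        \item If $Y\in\End(V)$ and $Z\in\End(W)$ satisfy $ZB_i=B_iY$ for all $i$, then $Y$ is a scalar.
        \item If the span of $B$ is one-dimensional, then $n=m=1$.
    \end{enumerate}
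\end{lemma}
\begin{proof}
    For (1), subtract an eigenvalue of $Y$ from both $Y$ and $Z$. The kernels and the images of the resulting maps form two subrepresentations whose dimensions add up to $(n,m)$. The first is nonzero. If the second were nonzero too, both would have slope less than $n/m$, which is impossible.

    For (2), conciseness shows that the span is generated by a bijection $B_0$. For $v\neq0$, the subrepresentation $(\bbC v,\bbC B_0v)$ has slope $1=n/m$, so it is not proper.
\end{proof}

\subsection{Operator scaling}

\begin{definition}
    Let $V$ and $W$ be nonzero inner product spaces, and put $y=n/m$. A tuple is \emph{balanced} if
    \[ \sum_iB_i^*B_i=I_V\qquad\text{and}\qquad\sum_iB_iB_i^*=yI_W. \]
\end{definition}

A Kronecker product of balanced tuples is balanced. We use the following theorem of King; for the square case see also \cite{Gur04}.

\begin{theorem}[{\cite[\S6]{Kin94}}]\label{thm:king}
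    Every stable complex tuple is balanced with respect to some inner products on $V$ and $W$.
\end{theorem}

\subsection{Gaussian calculus}

Let $g_1,\dots,g_k$ be independent standard complex Gaussians, so that $\bbE|g_i|^2=1$. Write $\partial_i=\partial/\partial g_i$ and $\ov\partial_i=\partial/\partial\ov g_i$. The following formulas are Gaussian integration by parts and the Gaussian Poincar\'e inequality, written in complex coordinates; see \cite[Chapter~2]{PS11}.

\begin{fact}\label{fact:gauss}
    Let $F$ be a smooth matrix-valued function on $\bbC^k$ that is bounded and has bounded first derivatives. Then
    \[ \bbE[\ov g_iF]=\bbE[\partial_iF],\qquad \bbE\hs{F-\bbE F}^2\leq\sum_i\bbE\bigl(\hs{\partial_iF}^2+\hs{\ov\partial_iF}^2\bigr). \]
\end{fact}

\section{The overlap of a balanced tuple}

Throughout this section $B$ is balanced. Define $\Phi\colon\End(V)\to\End(W)$ and its adjoint by
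\[ \Phi(Y)=\sum_iB_iYB_i^*,\qquad\Phi^*(Z)=\sum_iB_i^*ZB_i. \]
Both maps preserve positivity and commute with taking adjoints of matrices. Moreover, $\Phi(I)=yI$ and $\Phi^*(I)=I$.

\begin{lemma}\label{lem:balanced-ncr}
    A balanced tuple has non-commutative rank $\min(n,m)$.
\end{lemma}
\begin{proof}
    Let $\calB$ be the span of $B$, and let $E$ be the orthogonal projection onto a subspace $V'$. Then $0\preceq\Phi(E)\preceq yI$, and $\Phi(E)$ is supported on $\calB V'$. Therefore $\dim V'=\tr\Phi(E)\leq y\dim\calB V'$. It follows that
    \[ n-\dim V'+\dim\calB V'\geq n-\dim V'+\tfrac mn\dim V'\geq\min(n,m). \]
    The choices $V'=0$ and $V'=V$ give the reverse inequality.
\end{proof}

\begin{lemma}\label{lem:gap}
    The largest singular value of $\Phi$ is $\sqrt y$. If $B$ is stable, it has multiplicity one.
\end{lemma}
\begin{proof}
    By the Cauchy--Schwarz inequality,
    \[ |\langle Z,\Phi(Y)\rangle|=\Bigl|\sum_i\langle ZB_i,B_iY\rangle\Bigr|\leq\Bigl(\sum_i\hs{ZB_i}^2\Bigr)^{1/2}\Bigl(\sum_i\hs{B_iY}^2\Bigr)^{1/2}=\sqrt y\,\hs Z\hs Y. \]
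    Equality holds for $Y=I$ and $Z=I$. Now suppose that $Y\neq0$ and $\hs{\Phi(Y)}=\sqrt y\hs Y$. Equality then holds with $Z=\Phi(Y)$, so there is $c\neq0$ with $ZB_i=cB_iY$ for all $i$. If $B$ is stable, Lemma~\ref{lem:schur} shows that $Y$ is a scalar.
\end{proof}

\begin{definition}
    Let $1=s_1\geq s_2\geq\cdots$ be the singular values of $\Phi/\sqrt y$. Let $\beta_1\geq\beta_2\geq\cdots$ be the eigenvalues of the Gram matrix $\Gamma=\frac1n(\tr B_i^*B_j)_{i,j}$. Extend both sequences by zeros. The \emph{overlap} of $B$ is
    \[ \gamma(B)=\sum_js_j^2\beta_j. \]
\end{definition}

The matrix $\Gamma$ is positive semidefinite and has trace one, so $0<\gamma(B)\leq1$. The overlap is bounded by a family of multiplicative quantities.

\begin{proposition}\label{prop:tensorize}
    For $p\geq1$, let $\gamma_p(B)=\bigl(\beta_1\sum_js_j^{2p}\bigr)^{1/p}$. Then:
    \begin{enumerate}
        \item $\gamma(B)\leq\gamma_p(B)$;
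        \item $\gamma_p(B\otimes B')=\gamma_p(B)\gamma_p(B')$ for every balanced $B'$;
        \item $\gamma_p(B)=1$ if $n=m=1$;
        \item if $B$ is stable and $(n,m)\neq(1,1)$, then $\gamma_p(B)<1$ for all sufficiently large $p$.
    \end{enumerate}
\end{proposition}
\begin{proof}
    Jensen's inequality gives $\gamma(B)^p\leq\sum_j\beta_js_j^{2p}\leq\beta_1\sum_js_j^{2p}$, which is (1). For a Kronecker product, both $\Phi/\sqrt y$ and $\Gamma$ are the Kronecker products of the corresponding objects for the factors. This proves (2), and (3) is immediate.

    In case (4), we have $s_2<1$ by Lemma~\ref{lem:gap}. The matrix $\Gamma$ has rank at least two by Lemma~\ref{lem:schur}, so $\beta_1<1$. Thus $\gamma_p(B)^p\to\beta_1<1$ as $p\to\infty$.
\end{proof}

\section{The rank of a Gaussian element}

In this section we prove the following bound.

\begin{theorem}\label{thm:oneshot}
    Every balanced tuple $B$ satisfies $\CR(B)\geq\bigl(1-4\gamma(B)^{1/14}\bigr)\min(n,m)$.
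\end{theorem}

The tuple $(y^{-1/2}B_i^*)_i$ is balanced and has the same commutative rank. Its normalized map is $\Phi^*/\sqrt y$ and its Gram matrix is the transpose of $\Gamma$, so it also has the same overlap. We may therefore assume that $n\leq m$, that is, $y\leq1$. Write $\gamma=\gamma(B)$.

Fix $0<t\leq1$ and put
\[ X=\sum_ig_iB_i,\qquad G=(t+X^*X)^{-1},\qquad H=(t+XX^*)^{-1},\qquad P=tG,\qquad Q=tH. \]
Then $0\prec P\preceq I$ and $0\prec Q\preceq I$. We also have $XG=HX$, and
\begin{equation}\label{eq:norm}
    \op{GX^*}=\op{X^*H}\leq\max_{x\geq0}\frac{x}{t+x^2}=\frac1{2\sqrt t}.
\end{equation}
Write $\ov P=\bbE P$ and $\ov Q=\bbE Q$. The matrix $P$ is the identity on $\ker X$, and $\dim\ker X\geq n-\CR(B)$ for every value of $g$. Hence
\begin{equation}\label{eq:corank}
    n-\CR(B)\leq\tr\ov P.
\end{equation}

\subsection{An approximate Dyson equation}

\begin{lemma}\label{lem:ibp}
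    We have $\bbE[\Phi^*(Q)P]=t(I-\ov P)$ and $\bbE[\Phi(P)Q]=t(I-\ov Q)$.
\end{lemma}
\begin{proof}
    Since $\partial_iX=B_i$ and $\partial_iX^*=0$, we have $\partial_iG=-GX^*B_iG$. Therefore
    \[ \partial_i(XG)=(I-XGX^*)B_iG=QB_iG. \]
    Using $I-P=X^*XG$ and Fact~\ref{fact:gauss}, we obtain
    \[ I-\ov P=\sum_iB_i^*\bbE[\ov g_iXG]=\sum_i\bbE[B_i^*QB_iG]=\frac1t\bbE[\Phi^*(Q)P]. \]
    The same calculation for $X^*=\sum_i\ov g_iB_i^*$ gives the second identity.
\end{proof}

The overlap enters the proof only through the next lemma.

\begin{lemma}\label{lem:concentration}
    Both $\bbE\hs{\Phi(P-\ov P)}^2$ and $\bbE\hs{\Phi^*(Q-\ov Q)}^2$ are at most $n\gamma/t$.
\end{lemma}
\begin{proof}
    Let $J\colon\bbC^k\to\Hom(V,W)$ send the $i$-th basis vector to $B_i$. Then $J^*J=n\Gamma$. For a fixed value of $g$, define $L\colon\Hom(V,W)\to\End(V)$ by $L(Y)=-GX^*YP$. Then $\partial_iP=L(B_i)$, and $\op L^2\leq1/(4t)$ by \eqref{eq:norm}.

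    The $j$-th largest eigenvalue of $LJJ^*L^*$ is at most $\op L^2n\beta_j$. The $j$-th largest eigenvalue of $\Phi^*\Phi$ is $ys_j^2$. Von Neumann's trace inequality now gives
    \[ \sum_i\hs{\Phi(\partial_iP)}^2=\tr\bigl(\Phi^*\Phi\cdot LJJ^*L^*\bigr)\leq\frac1{4t}\sum_jys_j^2\cdot n\beta_j=\frac{yn\gamma}{4t}. \]
    Since $P$ is Hermitian, $\ov\partial_iP=(\partial_iP)^*$, so the derivatives $\ov\partial_i$ contribute the same amount. The Poincar\'e inequality yields $\bbE\hs{\Phi(P-\ov P)}^2\leq yn\gamma/(2t)\leq n\gamma/t$.

    For $Q$, we have $\partial_iQ=-QB_iX^*H$. The map $Y\mapsto-QYX^*H$ obeys the same norm bound as $L$, and $\Phi^*$ has the same nonzero singular values as $\Phi$. The argument is otherwise unchanged.
\end{proof}

Define deterministic positive definite matrices
\[ a=tI+\Phi^*(\ov Q),\qquad b=tI+\Phi(\ov P),\qquad P_0=ta^{-1},\qquad Q_0=tb^{-1}. \]
Since $a\succeq tI$, we have $0\prec P_0\preceq I$. The exact Dyson equation would say that $\ov P=P_0$ and $\ov Q=Q_0$.

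\begin{proposition}\label{prop:dyson}
    With $\varepsilon=t^{-3/2}\gamma^{1/2}$, we have $\hs{\ov P-P_0}\leq\varepsilon\sqrt n$ and $\hs{\ov Q-Q_0}\leq\varepsilon\sqrt n$.
\end{proposition}
\begin{proof}
    By Lemma~\ref{lem:ibp},
    \[ a\ov P=t\ov P+\Phi^*(\ov Q)\ov P=tI-\bbE[\Phi^*(Q-\ov Q)P]. \]
    The last expectation has Hilbert--Schmidt norm at most $\sqrt{n\gamma/t}$, by Lemma~\ref{lem:concentration} and $\op P\leq1$. Multiplying by $a^{-1}$, which has norm at most $1/t$, proves the first bound. The second follows in the same way from $b\ov Q=tI-\bbE[\Phi(P-\ov P)Q]$.
\end{proof}

\subsection{Bounding the kernel}

\begin{proof}[Proof of Theorem~\ref{thm:oneshot}]
    For every Hermitian $Z\in\End(V)$, the identity $\sum_iB_i^*B_i=I$ gives
    \begin{equation}\label{eq:sos}
        0\leq\sum_i\hs{b^{-1/2}B_iZ-b^{1/2}B_i}^2=\tr\bigl(Z^2\Phi^*(b^{-1})\bigr)-2\tr Z+\tr\Phi^*(b).
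    \end{equation}
    We estimate the first and last terms on the right. Since $\Phi(I)=yI$ and $\Phi$ preserves the trace,
    \[ \tr\Phi^*(b)=y\tr b=tn+y\tr\ov P\leq tn+\tr P_0+\varepsilon n, \]
    where we used $y\leq1$ and Proposition~\ref{prop:dyson}. Next, $\Phi^*(\ov Q)/t=P_0^{-1}-I$ by the definition of $P_0$. Hence
    \[ \Phi^*(b^{-1})=\frac1t\Phi^*(Q_0)=P_0^{-1}-I+E,\qquad E=\frac1t\Phi^*(Q_0-\ov Q). \]
    Lemma~\ref{lem:gap} and Proposition~\ref{prop:dyson} give $\hs E\leq\varepsilon\sqrt n/t$.

    Now take $Z=P_0+P_0^2$. Then $\op Z\leq2$, so $|\tr(Z^2E)|\leq4\varepsilon n/t$. Moreover,
    \[ 2Z-Z^2(P_0^{-1}-I)=P_0+P_0^2+P_0^3+P_0^4\succeq P_0+P_0^2. \]
    Substituting these estimates into \eqref{eq:sos} and cancelling $\tr P_0$, we find that
    \[ \tr P_0^2\leq n\Bigl(t+\varepsilon+\frac{4\varepsilon}t\Bigr). \]

    Choose $t=\gamma^{1/7}$, so that $\varepsilon=t^2$. Then $\tr P_0^2\leq6tn$, and the Cauchy--Schwarz inequality gives $\tr P_0\leq n\sqrt{6t}$. By \eqref{eq:corank} and Proposition~\ref{prop:dyson},
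    \[ n-\CR(B)\leq\tr P_0+\varepsilon n\leq n(\sqrt{6t}+t^2)\leq4n\sqrt t=4n\gamma^{1/14}.\qedhere \]
\end{proof}

\section{Main theorem}

Let $B$ be a concise tuple, and fix a decomposition as in Lemma~\ref{lem:filtration}. For a word $w\in[r]^N$, put
\[ S_w=S_{w_1}\otimes\cdots\otimes S_{w_N},\qquad n_w=\prod_jn_{w_j},\qquad m_w=\prod_jm_{w_j}. \]
Define
\[ Z_N=\sum_{w\in[r]^N}\min(n_w,m_w),\qquad\Lambda(\rho)=\sum_{u=1}^rn_u^\rho m_u^{1-\rho}. \]
Merging blocks of equal slope changes neither quantity, so both can be computed from the Harder--Narasimhan filtration. Fix a minimizer $\rho$ of $\Lambda(\cdot)$ on $[0,1]$, and write $\Lambda=\Lambda(\rho)$, in agreement with \eqref{eq:rate}.

\subsection{Cutting a power into blocks}

The first lemma uses the description of Kronecker products of filtered representations from \cite[\S5]{ALP26}. We include the short argument for the part that we need.

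\begin{lemma}\label{lem:blocks}
    For every $N\geq1$,
    \[ \sum_{w\in[r]^N}\CR(S_w)\leq\CR(B^{\otimes N})\leq\NCR(B^{\otimes N})\leq Z_N. \]
\end{lemma}
\begin{proof}
    Put $V_w=\bigotimes_jV_{w_j}$ and $W_w=\bigotimes_jW_{w_j}$. Each member of $B^{\otimes N}$ maps $V_w$ into the sum of those $W_{w'}$ for which $w'_j\leq w_j$ for all $j$. Thus $B^{\otimes N}$ is block triangular in the lexicographic order, with diagonal blocks $S_w$.

    A generic linear combination has maximal rank in all diagonal blocks at once. The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks. This proves the first inequality. The second is part of \eqref{eq:FR}.

    For the third, let $V'$ be the sum of the $V_w$ with $n_w>m_w$. If $w'_j\leq w_j$ for all $j$, then $n_{w'}/m_{w'}\geq n_w/m_w$. So all images of $V'$ lie in the sum of the $W_w$ with $n_w>m_w$. Using this subspace in the definition of $\NCR$ gives the bound $Z_N$.
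\end{proof}

Let $\xi$ be the random variable $\log(n_u/m_u)$, where $u$ is drawn with probability $n_u^\rho m_u^{1-\rho}/\Lambda$. Let $\sigma^2$ be its variance, and let $Y_N$ be the sum of $N$ independent copies of $\xi$.

\begin{lemma}\label{lem:tilt}
    With $f(x)=\min(e^{(1-\rho)x},e^{-\rho x})$, we have $Z_N=\Lambda^N\bbE f(Y_N)$. Moreover,
    \[ e^{-\sigma\sqrt N}\Lambda^N\leq Z_N\leq\Lambda^N. \]
\end{lemma}
\begin{proof}
    The identity follows from $\min(n_w,m_w)=n_w^\rho m_w^{1-\rho}f(\log(n_w/m_w))$. The upper bound holds because $f\leq1$.

    We have $\bbE\xi=\Lambda'(\rho)/\Lambda$. Since $\rho$ is a minimizer, this is zero if $0<\rho<1$, nonnegative if $\rho=0$, and nonpositive if $\rho=1$. In each case $f(\bbE Y_N)=1$. The function $\log f$ is $1$-Lipschitz, so Jensen's inequality gives
    \[ \bbE f(Y_N)\geq\exp\bigl(-\bbE|Y_N-\bbE Y_N|\bigr)\geq e^{-\sigma\sqrt N}.\qedhere \]
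\end{proof}

\subsection{Adding up the errors}

\begin{theorem}\label{thm:main}
    For every concise complex tuple $B$ there are constants $C$ and $\eta<1$ such that, for all $N\geq1$,
    \[ (1-C\eta^N)Z_N\leq\CR(B^{\otimes N})\leq\NCR(B^{\otimes N})\leq Z_N. \]
\end{theorem}
\begin{proof}
    Only the first inequality remains to be proved. If every $S_u$ has dimensions $(1,1)$, then every $S_w$ has commutative rank one, and Lemma~\ref{lem:blocks} gives $\CR(B^{\otimes N})=Z_N$. Suppose from now on that some $S_u$ is larger.

    By Theorem~\ref{thm:king}, we can choose inner products that make every $S_u$ balanced. By Proposition~\ref{prop:tensorize}, there is a single $p$ for which the numbers $\kappa_u=\gamma_p(S_u)^{1/14}$ are all at most one, and at least one of them is less than one. Every $S_w$ is balanced, and the same proposition gives $\gamma(S_w)^{1/14}\leq\prod_j\kappa_{w_j}$.

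    Apply Theorem~\ref{thm:oneshot} to each $S_w$ and use Lemma~\ref{lem:blocks}. Since $\min(n_w,m_w)\leq n_w^\rho m_w^{1-\rho}$, we get
    \[ Z_N-\CR(B^{\otimes N})\leq4\sum_{w\in[r]^N}\min(n_w,m_w)\prod_j\kappa_{w_j}\leq4\Lambda_0^N,\qquad\Lambda_0:=\sum_u\kappa_un_u^\rho m_u^{1-\rho}. \]
    Here $\Lambda_0<\Lambda$. By Lemma~\ref{lem:tilt}, the right-hand side is at most $4e^{\sigma\sqrt N}(\Lambda_0/\Lambda)^NZ_N$. The theorem follows for any $\eta$ strictly between $\Lambda_0/\Lambda$ and $1$.
\end{proof}

\begin{corollary}\label{cor:char0}
    Theorem~\ref{thm:intro-main} holds over every field of characteristic zero.
\end{corollary}
\begin{proof}
    The zero space is trivial. Otherwise, choose a spanning tuple and remove zero rows and columns to make it concise. Its entries generate a subfield that embeds in $\bbC$. Over infinite fields, commutative rank is determined by which minors vanish identically, so it is invariant under field extension. Non-commutative rank is also invariant under field extension \cite[Lemma~5.3]{IQS18}. Now apply Theorem~\ref{thm:main}.
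\end{proof}

\subsection{Consequences}

When the minimizer is interior, the sum $Z_N$ usually has a closed asymptotic form.

\begin{corollary}\label{cor:constant}
    Suppose that $0<\rho<1$, and that the numbers $\log(n_u/m_u)$ do not all lie in one set of the form $x_0+h\bbZ$. Then
    \[ \CR(B^{\otimes N})=(1+o(1))\,\frac{\Lambda^N}{\rho(1-\rho)\,\sigma\sqrt{2\pi N}}. \]
\end{corollary}
\begin{proof}
    The variable $\xi$ has mean zero and is nonlattice. Stone's local limit theorem \cite{Sto65} states that, for each $h>0$,
    \[ \sigma\sqrt{2\pi N}\,\Pr[x\leq Y_N<x+h]-h\,e^{-x^2/(2\sigma^2N)}\longrightarrow0 \]
    uniformly in $x$. The function $f$ is continuous and decays exponentially in both directions. Approximating it from above and below by step functions gives
    \[ \sigma\sqrt{2\pi N}\,\bbE f(Y_N)\longrightarrow\int_{-\infty}^\infty f(x)\,dx=\frac1{\rho(1-\rho)}. \]
    Combine this with Lemma~\ref{lem:tilt} and Theorem~\ref{thm:main}.
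\end{proof}

Let $\psi\in\bbC^d\otimes\bbC^d\otimes\bbC^k$ be a unit vector, and let $\calB$ be the span of its slices along the third factor. Consider the pure states of the first two parties that can be obtained from $\psi^{\otimes N}$ by SLOCC. Let $F_N$ be the largest squared inner product of such a state with the maximally entangled state of dimension $d^N$.

\begin{corollary}\label{cor:fidelity}
    If $\NCR(\calB)=d$, then $1-F_N\leq C\eta^N$ for some constants $C$ and $\eta<1$. If $\NCR(\calB)<d$, then $F_N\leq(\Lambda/d)^N$, where $\Lambda<d$.
\end{corollary}
\begin{proof}
    By \cite{CDS10}, the obtainable states are those of Schmidt rank at most $\CR(\calB^{\otimes N})$. Among unit vectors of Schmidt rank at most $R\leq d^N$, the largest squared inner product with the target is $R/d^N$. Thus $F_N=\CR(\calB^{\otimes N})/d^N$.

    If $\NCR(\calB)=d$, then $\calB$ is concise and no subrepresentation has slope greater than one. Hence $n_u=m_u$ for all $u$, so $Z_N=d^N$, and Theorem~\ref{thm:main} applies.

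    Suppose that $\NCR(\calB)<d$. We have $\CR(\calB^{\otimes N})\leq\Lambda^N$ by Lemmas~\ref{lem:blocks} and~\ref{lem:tilt}. If $\calB$ is not concise, then $\Lambda$ is at most the smaller dimension of its concise part, which is less than $d$. If $\calB$ is concise, then $n_1>m_1$. In that case $\Lambda(\cdot)$ is strictly convex and $\Lambda(0)=\Lambda(1)=d$, so again $\Lambda<d$.
\end{proof}

\section{Obstructions to equality}

\subsection{A stable space with no nonsingular power}

For reducible spaces, it is easy to prevent equality in all powers. Every power of the direct sum of a singular square space with $\bbC$ has the singular space as a square diagonal block. We show that equality can fail in all powers of a stable space as well.

Let $E_1=\bbC^2$, $E_2=\bbC^4$ and $E_3=\bbC^3$, and put
\[ V=E_1\oplus E_2\oplus E_3,\qquad W=\Sym^2E_1\oplus{\textstyle\bigwedge^2}E_2. \]
Both spaces have dimension $9$. Let $\calB$ consist of the maps
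\[ (v_1,v_2,v_3)\longmapsto x_1\cdot v_1+x_2\wedge v_2+Mv_3,\qquad x_1\in E_1,\quad x_2\in E_2,\quad M\in\Hom(E_3,W). \]

\begin{theorem}\label{thm:example}
    The space $\calB$ is stable. For every $N\geq1$, it satisfies $\NCR(\calB^{\otimes N})=9^N$ and $\CR(\calB^{\otimes N})\leq9^N-2^{N-1}$.
\end{theorem}
\begin{proof}
    We first show that $\dim\calB V'>\dim V'$ for every nonzero proper subspace $V'$. If $V'\not\subseteq E_1\oplus E_2$, then varying $M$ gives $\calB V'=W$. Otherwise, let $V'_1$ and $V'_2$ be the projections of $V'$ to $E_1$ and $E_2$. Since $x_1$ and $x_2$ vary independently,
    \[ \calB V'=(E_1\cdot V'_1)\oplus(E_2\wedge V'_2). \]
    For $\dim V'_1=1,2$, the first summand has dimension $2,3$. For $\dim V'_2=1,2,3,4$, the second has dimension $3,5,6,6$. At least one projection is nonzero, so $\dim\calB V'>\dim V'_1+\dim V'_2\geq\dim V'$.

    As $\calB V=W$, this proves stability. By Theorem~\ref{thm:king}, $\calB$ has a balanced spanning tuple. Its powers are balanced, so $\NCR(\calB^{\otimes N})=9^N$ by Lemma~\ref{lem:balanced-ncr}.

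    An element of $\calB^{\otimes N}$ is specified by a tensor $A\in(E_1\oplus E_2\oplus\Hom(E_3,W))^{\otimes N}$. For $w\in\{1,2\}^N$, put $E_w=\bigotimes_jE_{w_j}$. This is a direct summand both of the parameter space and of $V^{\otimes N}$. Let $A_w\in E_w$ be the corresponding component of $A$. On the subspace $E_w\subseteq V^{\otimes N}$, the element acts by
    \[ v\longmapsto\pi_w(A_w,v). \]
    Here $\pi_w$ is the tensor product of the symmetric products in the positions with $w_j=1$ and the wedge products in the positions with $w_j=2$.

    If the letter $2$ occurs an odd number of times in $w$, then $\pi_w$ is antisymmetric, so $A_w$ lies in the kernel. There are $2^{N-1}$ such words. For generic $A$, the vectors $A_w$ are all nonzero, and they lie in independent subspaces. A generic element therefore has a kernel of dimension at least $2^{N-1}$, and a generic element has maximal rank.
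\end{proof}

\subsection{The convergence is not uniform}

The spaces in the next proposition are those used by Derksen and Makam \cite{DM18} for $N=1$.

\begin{proposition}\label{prop:nonuniform}
    For every odd $N$, the infimum of $\CR(\calB^{\otimes N})/\NCR(\calB^{\otimes N})$ over nonzero complex matrix spaces $\calB$ is $\frac12$.
\end{proposition}
\begin{proof}
    The lower bound is \eqref{eq:FR}. Let $k=2q+1$ with $q\geq1$, and put $d_j=\binom kj$. Let $\calK_j$ be the space of maps $\bigwedge^j\bbC^k\to\bigwedge^{j+1}\bbC^k$ given by wedging with a vector. The maps $D_i$ given by the standard basis vectors satisfy $\sum_iD_i^*D_i=(k-j)I$ and $\sum_iD_iD_i^*=(j+1)I$. They are therefore balanced after rescaling, and Lemma~\ref{lem:balanced-ncr} gives $\NCR(\calK_j^{\otimes N})=d_j^N$ for $j\leq q$.

    A tensor $A\in(\bbC^k)^{\otimes N}$ defines an element $A^{(j)}\in\calK_j^{\otimes N}$ for each $j$. The composite $A^{(q)}\widetilde A^{(q-1)}$ is bilinear in $A$ and $\widetilde A$, and is multiplied by $(-1)^N$ when they are exchanged. Since $N$ is odd, $A^{(q)}A^{(q-1)}=0$. Take $A$ generic and apply \eqref{eq:FR} to $\calK_{q-1}^{\otimes N}$. This gives
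    \[ \CR(\calK_q^{\otimes N})\leq d_q^N-\CR(\calK_{q-1}^{\otimes N})\leq d_q^N-\tfrac12d_{q-1}^N. \]
    Finally, $d_{q-1}/d_q=q/(q+2)$ tends to one as $q\to\infty$.
\end{proof}

We close with the case that our method does not reach. Lemma~\ref{lem:blocks} and the kernel vectors in Theorem~\ref{thm:example} are algebraic, but we know no substitute for Theorem~\ref{thm:oneshot} outside characteristic zero.

\begin{question}
    Does $\CR(\calB^{\otimes N})/\NCR(\calB^{\otimes N})$ tend to one for every nonzero matrix space over an infinite field of positive characteristic?
\end{question}

\begin{thebibliography}{GGOW20}

\bibitem[ALP26]{ALP26}
J.~Alman, B.~Li, and K.~Pratt.
The edge of the asymptotic spectrum of tensors.
arXiv:2604.01386, 2026.

\bibitem[BBvH23]{BBvH23}
A.~S. Bandeira, M.~T. Boedihardjo, and R.~van Handel.
Matrix concentration inequalities and free probability.
\emph{Invent. Math.} 234, 2023.

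\bibitem[CDS10]{CDS10}
E.~Chitambar, R.~Duan, and Y.~Shi.
Multipartite-to-bipartite entanglement transformations and polynomial identity testing.
\emph{Phys. Rev. A} 81, 052310, 2010.

\bibitem[CLZ23]{CLZ23}
M.~Christandl, V.~Lysikov, and J.~Zuiddam.
Weighted slice rank and a minimax correspondence to Strassen's spectra.
\emph{J. Math. Pures Appl.} 172, 2023.

\bibitem[DM17]{DM17}
H.~Derksen and V.~Makam.
Polynomial degree bounds for matrix semi-invariants.
\emph{Adv. Math.} 310, 2017.

\bibitem[DM18]{DM18}
H.~Derksen and V.~Makam.
On non-commutative rank and tensor rank.
\emph{Linear Multilinear Algebra} 66, 2018.

\bibitem[Edm67]{Edm67}
J.~Edmonds.
Systems of distinct representatives and linear algebra.
\emph{J. Res. Nat. Bur. Standards Sect. B} 71, 1967.

\bibitem[FR04]{FR04}
M.~Fortin and C.~Reutenauer.
Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank.
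\emph{S\'em. Lothar. Combin.} 52, 2004.

\bibitem[GGOW20]{GGOW20}
A.~Garg, L.~Gurvits, R.~Oliveira, and A.~Wigderson.
Operator scaling: theory and applications.
\emph{Found. Comput. Math.} 20, 2020.

\bibitem[Gur04]{Gur04}
L.~Gurvits.
Classical complexity and quantum entanglement.
\emph{J. Comput. System Sci.} 69, 2004.

\bibitem[HdlP02]{HdlP02}
L.~Hille and J.~A. de la Pe\~na.
Stable representations of quivers.
\emph{J. Pure Appl. Algebra} 172, 2002.

\bibitem[HMS23]{HMS23}
J.~Hoffmann, T.~Mai, and R.~Speicher.
Computing the noncommutative inner rank by means of operator-valued free probability theory.
arXiv preprint, 2023.

\bibitem[HT05]{HT05}
U.~Haagerup and S.~Thorbj{\o}rnsen.
A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group.
\emph{Ann. of Math.} 162, 2005.

\bibitem[IQS18]{IQS18}
G.~Ivanyos, Y.~Qiao, and K.~V. Subrahmanyam.
Constructive non-commutative rank computation is in deterministic polynomial time.
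\emph{Comput. Complexity} 27, 2018.

\bibitem[KI04]{KI04}
V.~Kabanets and R.~Impagliazzo.
Derandomizing polynomial identity tests means proving circuit lower bounds.
\emph{Comput. Complexity} 13, 2004.

\bibitem[Kin94]{Kin94}
A.~D. King.
Moduli of representations of finite-dimensional algebras.
\emph{Quart. J. Math. Oxford} 45, 1994.

\bibitem[LQWD18]{LQWD18}
Y.~Li, Y.~Qiao, X.~Wang, and R.~Duan.
Tripartite-to-bipartite entanglement transformation by stochastic local operations and classical communication and the structure of matrix spaces.
\emph{Comm. Math. Phys.} 358, 2018. arXiv:1612.06491.

\bibitem[PS11]{PS11}
L.~Pastur and M.~Shcherbina.
\emph{Eigenvalue Distribution of Large Random Matrices}.
American Mathematical Society, 2011.

\bibitem[Sto65]{Sto65}
C.~Stone.
A local limit theorem for nonlattice multi-dimensional distribution functions.
\emph{Ann. Math. Statist.} 36, 1965.

\bibitem[Tro18]{Tro18}
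J.~A. Tropp.
Second-order matrix concentration inequalities.
\emph{Appl. Comput. Harmon. Anal.} 44, 2018.

\bibitem[Vra25]{Vra25}
P.~Vrana.
Error exponents for tripartite-to-bipartite entanglement transformations.
arXiv:2507.13778, 2025.

\end{thebibliography}

\end{document}
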